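# Tame and wild automorphisms of the quadric $x_1x_4-x_2x_3=1$ over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be any field. We show that every nonlinear tame automorphism of the affine variety $\mathrm{SL}_2$ over $k$ has an elementary reduction, and we find defining relations for the tame group. It follows that $\mathrm{SL}_2$ has wild automorphisms, and even wild coordinates, in every characteristic.

2020 *Mathematics Subject Classification.* Primary 14R10; Secondary 13A35, 14R20.

## 1. Introduction

Let $k$ be a field, and let
$$\mathcal O=k[x_1,x_2,x_3,x_4]/(x_1x_4-x_2x_3-1)$$
be the coordinate ring of the variety $\mathrm{SL}_2$ over $k$. We write the identity map and a general automorphism of this variety as
$$X=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}\quad\text{and}\quad F=\begin{pmatrix}f_1&f_2\\f_3&f_4\end{pmatrix}\qquad(f_i\in\mathcal O).$$
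The composite $E\circ F$ is obtained from $E$ by substituting $f_i$ for $x_i$. Juxtaposition denotes matrix multiplication.

The linear automorphisms form the orthogonal group $\mathrm O_4(k)$ of the determinant. It consists of the maps $AXB$ and $AX^{T}B$ with $A,B\in\mathrm{GL}_2(k)$ and $\det AB=1$. Put
$$U(P)=\begin{pmatrix}1&P\\0&1\end{pmatrix},\qquad V(P)=\begin{pmatrix}1&0\\P&1\end{pmatrix}.$$
The automorphisms
$$U(P(x_3,x_4))X,\quad V(P(x_1,x_2))X,\quad XU(P(x_1,x_3)),\quad XV(P(x_2,x_4)),\tag1$$
where $P$ is a polynomial over $k$, are called *elementary*. Each of these four families is a group. An automorphism is *tame* if it is a composite of linear and elementary ones, and *wild* otherwise.

In 2004 Shestakov and Umirbaev [SU1, SU2] proved that Nagata's automorphism of affine 3-space is wild in characteristic zero. Umirbaev and Yu [UY] then showed that its two nontrivial components belong to no tame automorphism. In 2013 Lamy and Vénéreau [LV] proved that $\mathrm{SL}_2$ has wild automorphisms when $k=\mathbb C$, and they proposed this variety as a test case for methods that would work in positive characteristic. Still over $\mathbb C$, Bisi, Furter and Lamy [BFL] described its tame group by means of an action on a simply connected square complex. Very recently Kuroda [K2] proved that Nagata's automorphism is wild in characteristic $p\ge7$.

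Does $\mathrm{SL}_2$ have wild automorphisms in characteristic $p>0$? To our knowledge this has been open for every $p$. The degree estimate behind [LV] is obtained by differentiating $n$ times, which produces a factor $n!$, and there is no bound on $n$. We use the Cartier operator instead and answer the question for all $p$, including $2$, $3$ and $5$.

Fix real numbers $w_1,\dots,w_4$ such that $w_1,w_2,w_3$ are linearly independent over $\mathbb Q$ and
$$0<w_2<w_4<w_1<w_3<\tfrac32w_2,\qquad w_1+w_4=w_2+w_3.\tag2$$
For instance, take $(w_1,w_2,w_3)=(10+\sqrt2,\,10,\,10+\sqrt3)$. On the fraction field $L=k(x_1,x_2,x_3)$ of $\mathcal O$, let $\deg$ be the weighted degree with $\deg x_i=w_i$ for $i\le3$, and $\deg0=-\infty$. Then also $\deg x_4=w_4$.

Each nonzero element of $L$ has a single leading term, which is a scalar times a Laurent monomial determined by the degree. So if $f,g\ne0$ have equal degrees, then $\deg(f+\lambda g)<\deg f$ for some $\lambda\in k^\times$.

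The monomials in $x_1,\dots,x_4$ not divisible by $x_1x_4$ form a basis of $\mathcal O$, and their degrees are distinct. Hence the degree of a nonzero $f\in\mathcal O$ is a sum of $w_i$'s, and such sums form a well-ordered set. Moreover $\deg f\ge w_2$ unless $f$ is constant, and $\deg f\ge2w_2$ unless $f$ is a linear combination of $1,x_1,\dots,x_4$.

The entries of an automorphism $F$ are nonconstant and satisfy $f_1f_4=f_2f_3+1$, so we may define
$$\deg F=\deg f_1+\deg f_4=\deg f_2+\deg f_3.$$
If $E$ is elementary, then passing from $F$ to $E\circ F$ affects one row or one column. The degrees of its two entries and of $F$ all change by the same amount. We call $E\circ F$ an *elementary reduction* of $F$ if $\deg(E\circ F)<\deg F$.

For $f,g,h\in L$ define $J(f,g,h)\in L$ by
$$df\wedge dg\wedge dh=J(f,g,h)\,\Theta,\qquad \Theta=\frac{dx_1\wedge dx_2\wedge dx_3}{x_1x_2x_3}.$$
The operators $x_i\,\partial/\partial x_i$ do not increase degrees, so $\deg J(f,g,h)\le\deg(fgh)$. Given $f,g\in L^\times$ and $0\ne R\in k[y,z]$, assign the weights $\deg f$ and $\deg g$ to $y$ and $z$. Let $W(R)$ be the largest weight of a term of $R$, and let $R^*$ be the sum of the terms of that weight.

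Our main tool is the following estimate. In characteristic zero it is a form of the Shestakov–Umirbaev inequality (see [SU1], [K1], [V] and [LV, Section 3]).

**Lemma 1.** *Let $k$ be any field, and let $f,g,h\in L$ satisfy $J(f,g,h)\neq0$. Put $\nabla=\deg(fgh)-\deg J(f,g,h)$. Suppose that $s\deg f=r\deg g>0$ for coprime positive integers $r,s$, and set*
$$H=\beta^ry^s-\alpha^sz^r,$$
*where $\alpha,\beta$ are the leading coefficients of $f,g$. If $0\ne R\in k[y,z]$ and $H^n$ is the highest power of $H$ dividing $R^*$, then*
$$\deg R(f,g)\ge W(R)-n\nabla.\tag3$$

From it we derive two theorems.

**Theorem 1.** *Let $k$ be any field, and let $\Sigma$ be the set of all linear and all elementary automorphisms of $\mathrm{SL}_2$ over $k$.*

(i) *Every tame automorphism outside $\mathrm O_4(k)$ has an elementary reduction.*

(ii) *The tame group is presented by the generators $\Sigma$ and the relations $S_1\circ\cdots\circ S_m=\mathrm{id}$ with $m\le4$ that hold among them.*

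*Remark* 1. For $k=\mathbb C$, part (i) is [LV, Theorem 1] up to the choice of weights, and a presentation of the tame group follows from [BFL]. The elementary automorphisms of [LV] also carry diagonal factors, which affect neither the tame group nor the degree. Our induction for Theorem 1 is that of [LV, Section 4], arranged so that it keeps track of relations.

Write $t=x_1+x_4$. For $h\in k[x_2,t]$ put
$$\sigma_h=V(h)XV(-h)=\begin{pmatrix}x_1-x_2h&x_2\\x_3+(x_1-x_4)h-x_2h^2&x_4+x_2h\end{pmatrix}.$$
This map preserves $x_2$ and $t$. Thus $\sigma_h\circ\sigma_{h'}=\sigma_{h+h'}$, and $\sigma_h$ is an automorphism. The example studied in [LV] is $\sigma_t$.

**Theorem 2.** *Over any field, the entry $x_4+x_2(x_1+x_4)$ of $\sigma_t$ is not an entry of any tame automorphism.*

*Remark* 2. This is the analogue for $\mathrm{SL}_2$ of the theorem of [UY]. We know of no earlier proof, even for $k=\mathbb C$.

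The proofs of the lemma and the theorems occupy Section 2. We first record three applications of Theorem 1.

**Corollary 1.** *Let $k$ be any field and $h\in k[x_2,t]$. Then $\sigma_h$ is tame if and only if $h\in k[x_2]$.*

*Proof.* If $h\in k[x_2]$, then $\sigma_h$ is a composite of two elementary automorphisms. It therefore suffices to prove that $\sigma_h$ is wild when $h$ is a nonzero multiple of $t$ in $k[x_2,t]$.

In that case $\eta=\deg h$ equals $iw_2+jw_1$ with $j\ge1$. The entries of $\sigma_h$ satisfy $\deg f_2=w_2$ and $\deg f_1=\deg f_4=w_2+\eta$, so $\sigma_h$ is not linear. No elementary reduction can lower $\deg f_2$, because $f_1$ and $f_4$ have larger degree.

The remaining elementary maps add $Pf_2$ to $f_4$ with $P\in k[f_1,f_2]$, or add $Pf_2$ to $f_1$ with $P\in k[f_2,f_4]$. A reduction would require $\deg P=\eta$. But $w_2$ and $w_2+\eta$ are linearly independent over $\mathbb Q$, so $\deg P$ is a combination of them with nonnegative integer coefficients, and $\eta$ is not such a combination. By Theorem 1(i), $\sigma_h$ is wild. $\square$

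*Remark* 3. In characteristic $p$, all these wild automorphisms have order $p$.

**Corollary 2.** *Over any field, the tame group has infinite index in the automorphism group of $\mathrm{SL}_2$, and it is not a normal subgroup.*

*Proof.* By Corollary 1, the $\sigma_h$ with $h\in t\,k[x_2,t]$ lie in distinct cosets. Now let $\tau=XV(1)\in\mathrm O_4(k)$. For $h\in k[t]$ we have
$$\tau^{-1}\circ(\sigma_h\circ\tau\circ\sigma_h^{-1})=\sigma_{h(t+x_2)-h(t)}.$$
Take $h=t^3$ in characteristic $2$ and $h=t^2$ otherwise. Then the right-hand side is wild, and hence so is $\sigma_h\circ\tau\circ\sigma_h^{-1}$. $\square$

**Corollary 3.** *Let $K/k$ be a field extension. An automorphism defined over $k$ and tame over $K$ is tame over $k$.*

*Proof.* We use induction on $\deg F$, the linear case being clear. A nonlinear $F$ has an elementary reduction over $K$, say one adding $P(f_1,f_2)$ times the first row to the second. Write $P=\sum\lambda_iP_i$ with $P_i\in k[y,z]$ and with $\lambda_i\in K$ linearly independent over $k$. Some $P_i(f_1,f_2)$ has the same degree as $P(f_1,f_2)$, namely $\deg f_4-\deg f_2$. A scalar multiple of this $P_i$ gives an elementary reduction over $k$. $\square$

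## 2. Proofs of Lemma 1 and Theorems 1 and 2

*Proof of Lemma 1.* We may assume that $k$ is algebraically closed.

For any nonzero $T\in k[y,z]$, the polynomial $T^*$ is a monomial times a binary form in $y^s$ and $z^r$. Also, products $f^ig^j$ of equal degree have the same leading monomial. Hence $\deg T(f,g)\le W(T)$, and
$$\deg T(f,g)=W(T)\iff T^*(\alpha,\beta)\ne0\iff H\nmid T^*.\tag4$$
This settles the case $n=0$. Let $n\ge1$ and write $R^*=H^nR_0$, so that $R_0(\alpha,\beta)\neq0$.

**Case 1.** *$k$ has characteristic zero.*

Here we repeat the known argument. For $T\in k[y,z]$ we have
$$(\partial_yT)(f,g)\,J(f,g,h)=J(T(f,g),g,h),$$
and so $\deg(\partial_yT)(f,g)\le\deg T(f,g)-\deg f+\nabla$. Applying this $n$ times gives
$$\deg(\partial_y^nR)(f,g)\le\deg R(f,g)-n\deg f+n\nabla.$$
At $(\alpha,\beta)$ the polynomial $\partial_y^nR^*$ takes the value of $n!\,(\partial_yH)^nR_0$, which is nonzero. By (4), the left-hand side equals $W(R)-n\deg f$, and (3) follows.

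**Case 2.** *$k$ has characteristic $p>0$.*

We use the Cartier operator $C$ on $\Omega^3_{L/k}$ (see [Ka, Theorem 7.2]). It is additive and satisfies $C(u^p\xi)=uC(\xi)$ for $u\in L$. Moreover, for *any* $t_1,t_2,t_3\in L$ with $dt_1\wedge dt_2\wedge dt_3\ne0$ and any $a\in\mathbb Z^3$,
$$C\Big(t^a\,\frac{dt_1\wedge dt_2\wedge dt_3}{t_1t_2t_3}\Big)=\begin{cases}t^{a/p}\,\dfrac{dt_1\wedge dt_2\wedge dt_3}{t_1t_2t_3}&\text{if }a\in p\mathbb Z^3,\\[2mm]0&\text{otherwise,}\end{cases}\tag5$$
where $t^a=t_1^{a_1}t_2^{a_2}t_3^{a_3}$. We shall apply (5) to both $(x_1,x_2,x_3)$ and $(f,g,h)$.

Let $q=p^e>n$. For $u\in L$ define $u'\in L$ by $C^e(u\Theta)=u'\Theta$. Then
$$q\deg u'\le\deg u.\tag6$$
For a polynomial $u$ in $x_1,x_2,x_3$ this is immediate from (5). For a quotient of polynomials it follows from $(u_1/u_2)'=(u_1u_2^{q-1})'/u_2$.

Put $m=\lfloor(q-1)/n\rfloor$. (This is the exponent commonly used to bound an $F$-pure threshold by a multiplicity; cf. [TW].) There are unique expansions
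$$R^m=\sum_{0\le i,j<q}y^iz^jR_{ij}^{\,q},\qquad (R^*)^m=\sum_{0\le i,j<q}y^iz^jT_{ij}^{\,q}$$
with $R_{ij},T_{ij}\in k[y,z]$. Since $mn<q$ and $R_0(\alpha,\beta)\ne0$, the polynomial $(R^*)^m=H^{mn}R_0^m$ is not divisible by $H^q$. We may therefore fix $i,j$ with $H\nmid T_{ij}$. As $(R^*)^m=(R^m)^*$ and $T_{ij}\ne0$, we have $T_{ij}=R_{ij}^*$. Thus (4) yields
$$q\deg R_{ij}(f,g)=qW(R_{ij})=mW(R)-i\deg f-j\deg g.\tag7$$

Now set $\kappa=J(f,g,h)/(fgh)$. Then $\deg\kappa=-\nabla$ and $\kappa\Theta=df\wedge dg\wedge dh/(fgh)$. By (5) for the triple $(f,g,h)$,
$$C^e\big(f^{-i}g^{-j}R(f,g)^m\,\kappa\Theta\big)=R_{ij}(f,g)\,\kappa\Theta.$$
Hence (6) gives
$$q\big(\deg R_{ij}(f,g)-\nabla\big)\le m\deg R(f,g)-i\deg f-j\deg g-\nabla.$$
Substituting (7), we obtain
$$m\big(W(R)-\deg R(f,g)\big)\le(q-1)\nabla.$$
Since $(q-1)/m\to n$ as $e\to\infty$, this proves (3). $\square$

To apply Lemma 1, put $\omega=x_2x_3\Theta$. Differentiating $x_1x_4-x_2x_3=1$ shows that
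$$\begin{aligned}dx_1\wedge dx_2\wedge dx_3&=x_1\omega,& dx_1\wedge dx_2\wedge dx_4&=x_2\omega,\\ dx_1\wedge dx_3\wedge dx_4&=-x_3\omega,& dx_2\wedge dx_3\wedge dx_4&=-x_4\omega.\end{aligned}\tag8$$
So the forms $df\wedge dg\wedge dh$ with $f,g,h\in\mathcal O$ generate the module $\mathcal O\omega$. The units of $\mathcal O$ have degree $0$ and are thus constant. Consequently every automorphism pulls $\omega$ back to a nonzero constant multiple of $\omega$.

The next lemma extends the "Minoration" of [LV, Section 3] to all fields.

**Lemma 2.** *Let $f,g$ be two different entries of an automorphism, and suppose that $\deg f$ is not an integer multiple of $\deg g$. Then*
$$\deg(gP)>\deg f\qquad\text{for all }P\in k[f,g]\setminus k[g].$$

*Proof.* Put $d_1=\deg f$ and $d_2=\deg g$. As $\deg P\ge0$, we may assume that $d_1>d_2$. Write $P=R(f,g)$. Since $R\notin k[z]$, we have $W(R)\ge d_1$, so we may also assume that $\deg P<W(R)$. Then $R^*$ has at least two terms. Hence $sd_1=rd_2$ for coprime positive integers $r,s$, and $s\ge2$ by hypothesis. By (4), the integer $n$ of Lemma 1 is positive. Clearly $W(R)\ge nsd_1$.

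The form $df\wedge dg$ is the pullback of some $dx_i\wedge dx_j$ by an automorphism, so it is nonzero. Choose $h\in\{x_1,x_2,x_3\}$ with $J(f,g,h)\ne0$. By (8) we have $J(f,g,h)\in x_2x_3\mathcal O$. Thus $\deg J(f,g,h)\ge w_2+w_3>\deg h$, that is, $\nabla<d_1+d_2$. Lemma 1 now gives
$$\deg P\ge n(sd_1-\nabla)>n\big((s-1)d_1-d_2\big)\ge d_1-d_2.\qquad\square$$

*Proof of Theorem 1.* We first observe that, for any automorphism $F$,
$$F\in\mathrm O_4(k)\iff\deg F<3w_2.\tag9$$
A linear $F$ has degree at most $2w_3<3w_2$. Conversely, let $\deg F<3w_2$. Then every entry has degree less than $2w_2$, so $F=\Lambda(X)+B$ with $\Lambda$ an invertible linear map and $B$ a constant matrix. In the polynomial ring we have $\det(\Lambda(X)+B)-1=\lambda(\det X-1)$ for some $\lambda\in k$. The polar form of $\det$ is nondegenerate in every characteristic, so the linear terms give $B=0$. The constant terms then give $\lambda=1$. This proves (9).

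Let $\Gamma$ be the group with generators $[S]$ $(S\in\Sigma)$ and the relations described in (ii). Let $\pi$ be its natural map onto the tame group, and put $\deg\phi=\deg\pi(\phi)$ for $\phi\in\Gamma$. The elements $[S]$ with $S\in\mathrm O_4(k)$ form a subgroup $\Gamma_0$, on which $\pi$ is injective.

Call $\phi,\psi\in\Gamma$ *neighbours* if $\psi=[E]\phi$ for an elementary $E$. Call $\phi$ *good* if there is a chain $\phi=\phi_0,\phi_1,\dots,\phi_l\in\Gamma_0$ $(l\ge0)$ of successive neighbours with strictly decreasing degrees.

It suffices to show that every element of $\Gamma$ is good. Part (i) then follows at once. If $\pi(\phi)=\mathrm{id}$, then by (9) all the $\pi(\phi_i)$ are linear, so every step of the chain is linear. Hence $\phi\in\Gamma_0$ and $\phi=1$, which gives (ii).

Let $N\subseteq\mathrm O_4(k)$ consist of the maps $AXB$ and $AX^TB$ with $A,B$ monomial matrices. Conjugation by $N$ permutes the four families (1) transitively, and each such conjugation is a relation of length four. Left multiplication by $[M]$, for $M\in N$, therefore preserves degrees, neighbours and goodness. Since $\mathrm O_4(k)$ is generated by $N$ and the linear elementary maps, it remains to prove that

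> every neighbour $\psi=[E]\phi$ of a good element $\phi$ is good.

We use induction on $\deg\phi$. The assertion is clear if $\psi=\phi$ or $\deg\psi>\deg\phi$, so suppose that $\psi\ne\phi$ and $\deg\psi\le\deg\phi$. If $\phi\in\Gamma_0$, then $E$ is linear by (9), and $\psi\in\Gamma_0$. So let $\phi\notin\Gamma_0$.

Call an element *low* if it is good and its degree is less than $\deg\phi$. By the induction hypothesis, all neighbours of low elements are good. The element $\phi$ has a low neighbour $\phi'$. Write $\pi(\phi)=F$. After multiplying $\phi,\phi',\psi$ on the left by a suitable $[M]$ with $M\in N$, we may assume that
$$\pi(\phi')=FV(P)=\begin{pmatrix}f_1+Pf_2&f_2\\f_3+Pf_4&f_4\end{pmatrix},\qquad P\in k[f_2,f_4].$$
Since $\deg\phi'<\deg\phi$, we have
$$\deg(f_3+Pf_4)<\deg f_3=\deg(Pf_4).\tag{10}$$

**Case 1.** *$E$ fixes the second column.*

The two elementary maps belong to the same family, so $\psi$ is a neighbour of $\phi'$. Hence $\psi$ is good.

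**Case 2.** *$E$ fixes the first column.*

Now $\pi(\psi)=FU(Q)$ with $0\ne Q\in k[f_1,f_3]$ and $\deg(Qf_3)\le\deg f_4$. By (10) we get $\deg P+\deg Q\le0$. Thus $P$ and $Q$ are constants, and $\deg f_3=\deg f_4$.

Use the Bruhat decomposition to write $V(-P)U(Q)=U(\lambda)BU(\mu)$, with $\lambda,\mu\in k$ and $B\in\mathrm{SL}_2(k)$ monomial. Put $\phi_1=[XU(\lambda)]\phi'$ and $\phi_2=[XB]\phi_1$. The element $\phi_1$ is good, being a neighbour of $\phi'$. It has the same degree as $\phi'$, because $\deg(f_3+Pf_4)<\deg f_4$. So $\phi_1$ is low, and hence so is $\phi_2$. Finally $\psi=[XU(\mu)]\phi_2$ is a neighbour of $\phi_2$, and is therefore good.

**Case 3.** *$E$ fixes a row.*

Exchanging the rows with a sign change preserves the form of $\pi(\phi')$. So we may assume that
$$\pi(\psi)=U(Q)F,\qquad Q\in k[f_3,f_4],\qquad\deg(Qf_4)\le\deg f_2.\tag{11}$$
There are four possibilities.

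(a) *$P$ or $Q$ lies in $k[f_4]$.* Then $Q\in k[f_3+Pf_4,f_4]$ and $P\in k[f_2+Qf_4,f_4]$. Hence $U(Q)FV(P)$ arises from each of $\pi(\phi')$ and $\pi(\psi)$ by an elementary automorphism. The four elementary maps involved satisfy a relation of length four, so $\phi'$ and $\psi$ have a common neighbour $\chi$ with $\pi(\chi)=U(Q)FV(P)$. By (10) and (11),
$$\deg\chi=\deg(f_2+Qf_4)+\deg(f_3+Pf_4)<\deg\phi.$$
As a neighbour of $\phi'$, the element $\chi$ is good. So it is low, and $\psi$ is good.

(b) *$\deg f_3=m\deg f_4$ for an integer $m\ge1$.* Choose $P_1=\lambda f_4^{m-1}$ with $\deg(f_3+P_1f_4)<\deg f_3$. The neighbour of $\phi$ obtained by using $P_1$ in place of $P$ has degree less than $\deg\phi$. It is also a neighbour of $\phi'$, so it is low. Replace $\phi'$ by this element and apply (a).

(c) *$\deg f_2=m\deg f_4$ for an integer $m\ge1$.* Choose $Q_1=\lambda f_4^{m-1}$ with $\deg(f_2+Q_1f_4)<\deg f_2$. The neighbour $\psi_1$ of $\phi$ obtained by using $Q_1$ in place of $Q$ has degree less than $\deg\phi$, and it is good by (a). Thus $\psi_1$ is low, and its neighbour $\psi$ is good.

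(d) *None of (a)–(c) holds.* Then Lemma 2 applies to both $P$ and $Q$. Together with (10) and (11) it gives
$$\deg f_2<\deg(Pf_4)=\deg f_3<\deg(Qf_4)\le\deg f_2,$$
which is impossible.

This finishes the induction. $\square$

*Proof of Theorem 2.* Let $u=x_4+x_2(x_1+x_4)$, so that $\deg u=w_1+w_2$. Suppose that $u$ is an entry of a tame automorphism. Composing with an element of $N$, we obtain a tame automorphism $F$ with $f_4=u$. Choose such an $F$ of least degree.

By Theorem 1(i), $F$ has an elementary reduction, and by minimality this reduction changes $f_4$. Transposing $F$ if necessary, we find $P=R(f_1,f_2)$ with $R\in k[y,z]$ such that
$$\deg(f_4+Pf_2)<\deg f_4=\deg P+\deg f_2.$$
If $P$ were constant, then $U(P^{-1})F$ would be an elementary reduction leaving $f_4$ unchanged. So $P$ and $f_2$ are both nonconstant, and therefore their degrees are $w_1$ and $w_2$ in some order.

By (2), the only basis monomials of degree at most $w_1$ are $1,x_2,x_4,x_1$. Hence there are $\lambda\in k^\times$ and $\delta\in k$ with
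$$d(x_1+\delta x_4)\wedge dx_2=\lambda\,dP\wedge df_2=\rho\,df_1\wedge df_2,\tag{12}$$
where $\rho=\lambda(\partial_yR)(f_1,f_2)\in\mathcal O$. Define a derivation $D$ of $\mathcal O$ by
$$d(x_1+\delta x_4)\wedge dx_2\wedge dv=(Dv)\,\omega\qquad(v\in\mathcal O).$$
From (8) we find
$$Dx_1=-\delta x_2,\quad Dx_2=0,\quad Dx_3=x_1-\delta x_4,\quad Dx_4=x_2.\tag{13}$$

By (12), $\rho$ divides every $Dv$. In particular it divides $x_2$ and $x_1-\delta x_4$. A nonconstant $\rho$ would therefore have degree $w_2$, and $(x_1-\delta x_4)/\rho$ would have degree $w_1-w_2$. No element of $\mathcal O$ has degree strictly between $0$ and $w_2$, so $\rho\in k^\times$.

Pulling back the first two identities of (8) by $F$ and using (12), we obtain
$$Df_3=\gamma f_1\quad\text{and}\quad Df_4=\gamma f_2\qquad\text{for some }\gamma\in k^\times.\tag{14}$$
On the other hand, (13) gives $Df_4=Du=x_2+(1-\delta)x_2^2$. Since $\deg f_2\le w_1<2w_2$, it follows that $\delta=1$.

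Then all the functions in (13) vanish at the identity matrix, and hence so does every $Dv$. By (14), both $f_1$ and $f_2$ vanish there. This contradicts $f_1f_4-f_2f_3=1$. $\square$
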